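\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\syz{\Omega}
\def\D{\mathsf{D}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\pd{\operatorname{pd}}
\def\id{\operatorname{id}}
\def\depth{\operatorname{depth}}
\def\ann{\operatorname{ann}}
\def\soc{\operatorname{Soc}}
\def\rank{\operatorname{rank}}
\def\im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\Cok{\operatorname{Coker}}

\begin{document}
\title[Burch modules of higher type]{Burch modules of higher type and the optimal form of Burch's vanishing theorem}
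\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a local ring. We say that a module $N$ is Burch of type $(p,q)$ if the Yoneda product $\Ext^q_R(N,k)\times\Ext^p_R(k,N)\to\Ext^{p+q}_R(k,k)$ is nonzero. Burch submodules, the quotients by them, and all nonzero homomorphic images of syzygies of $k$ are examples. We prove that a shift of $k$ is a direct summand of $P\otimes_RN$ in the derived category, for a finite free complex $P$ of length $p+q$. Consequently, $p+q+1$ consecutive vanishings of Tor or Ext against $N$ detect finite projective or injective dimension. For a Burch submodule we bound each Betti number of a module by the number of generators of one Tor module and the socle dimension of the preceding one. We also show that consecutive vanishing is indispensable: a finite set of degrees detects finite projective dimension against all modules of type $(n,0)$ if and only if it contains $n+1$ consecutive integers. For $n=1$ the counterexamples can be taken to be Burch ideals.
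\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\m,k)$ is a commutative Noetherian local ring, and modules are finitely generated, apart from those in injective resolutions. Following Dao, Kobayashi and Takahashi \cite{DKT} for ideals and Dey and Kobayashi \cite{DK} for modules, a submodule $N$ of $X$ is called \emph{Burch} if $\m(N:_X\m)\neq\m N$. Our starting point is the main theorem of \cite{DK}, which extends a theorem of Burch \cite[Theorem 5(ii)]{B} on quotients by ideals.

\begin{thm}[Dey--Kobayashi]\label{old}
Let $N$ be a Burch submodule of $X$, let $M$ be an $R$-module, and let $t\ge1$. Then $\pd M<t$ provided that $\Tor^R_i(M,N)=0$ for $i=t-1,t$, or that $\Tor^R_i(M,X/N)=0$ for $i=t,t+1$.
\end{thm}

We ask which modules satisfy a theorem of this kind, and which patterns of vanishing suffice. Call $N$ \emph{Burch of type $(p,q)$} if the Yoneda product
\[
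\Ext^q_R(N,k)\times\Ext^p_R(k,N)\longrightarrow\Ext^{p+q}_R(k,k)
\]
is nonzero. In Theorem \ref{old}, $N$ has type $(1,0)$ and $X/N$ has type $(0,1)$. A nonzero homomorphic image of the syzygy $\syz^nk$ has type $(n,0)$. Our first result describes these modules in the derived category $\D(R)$.

\begin{thm}[Theorem \ref{split} and Corollary \ref{van}]\label{A}
Let $p,q\ge0$. A module $N$ is Burch of type $(p',q')$ for some $p'\le p$ and $q'\le q$ if and only if $k[q]$ is a direct summand of $P\otimes_RN$ in $\D(R)$ for some complex $P$ of finite free modules concentrated in degrees $0,\dots,p+q$. In that case the following hold for every $R$-module $M$ and every $t\ge0$.
\begin{enumerate}[\rm(1)]
\item If $\Tor_i^R(M,N)=0$ for $t-p\le i\le t+q$, then $\pd M<t$.
\item If $\Ext^i_R(M,N)=0$ for $t-q\le i\le t+p$, then $\pd M<t$.
\item If $\Ext^i_R(N,M)=0$ for $t-p\le i\le t+q$, and $t\ge\depth M$, then $\id M<t$.
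\end{enumerate}
\end{thm}

Theorem \ref{old} is the case $p+q=1$ of (1). Assertion (3) removes hypotheses from earlier results already for a Burch submodule $N$ of $X$. It was proved when $\depth N>0$ in \cite[Proposition 3.18]{DK}. In depth zero, Ghosh and Saha \cite{GS} treat the case where $X$ is free, and Dey, Ghosh and Samanta \cite{DGS} the case where $X$ is torsionless or of finite G-dimension; both use three consecutive vanishings. We need two, and nothing is assumed on $X$.

Homomorphic images of syzygies of $k$ have their own history. Martsinkovsky \cite{M} showed that over a singular ring the nonzero ones have infinite projective dimension, and Avramov \cite[Corollary 9]{A} showed that they have maximal complexity and curvature. Ghosh \cite{G} gave vanishing criteria for them over Cohen--Macaulay rings of minimal multiplicity. Recently Ferraro \cite{F}, answering a question of Takahashi \cite{T}, proved that $R$ is Gorenstein if one of them has finite G-dimension. Theorem \ref{A} shows that over every local ring they test the projective and injective dimensions of all modules, by an explicit finite number of vanishings. The case $M=R$ recovers the statement just quoted from \cite{F}.

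For Burch submodules the vanishing in Theorem \ref{old} can be replaced by an inequality. We write $\beta_t(M)$ for the Betti numbers, $\mu$ for the minimal number of generators, and $s$ for the dimension of the socle.

\begin{thm}[Theorem \ref{ineq}]\label{Bthm}
Let $N$ be a Burch submodule of $X$. For every $R$-module $M$ and every $t\ge0$,
\begin{align*}
\beta_t(M)&\le\mu(\Tor_t^R(M,N))+s(\Tor_{t-1}^R(M,N)),\\
\beta_t(M)&\le\mu(\Tor_{t+1}^R(M,X/N))+s(\Tor_{t}^R(M,X/N)).
\end{align*}
\end{thm}

Thus one vanishing is enough as soon as the preceding Tor module has zero socle. One vanishing can also be saved for faithful modules. The next result contains the theorem on faithful modules of the form $\m L$ in \cite[Theorem 1.3(1)]{DK}, which develops an argument of Levin and Vasconcelos \cite{LV}, as the case $n=1$.

\begin{thm}[Theorem \ref{faith}]
Let $n\ge1$, and let $N$ be a faithful homomorphic image of a finite direct sum of modules $\syz^jk$ with $j\le n$. If $t\ge0$ and $\Tor_i^R(M,N)=0$ for $t-n<i\le t$, then $\pd M\le t$.
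\end{thm}

It remains to decide whether the vanishings have to be consecutive. Over $k[\![x,y]\!]/(xy)$ all the odd Tor modules against a Burch module may vanish, but this leaves open, for instance, whether vanishing in one odd and one even degree is enough. Criteria using nonconsecutive degrees do exist for modules of finite complete intersection dimension; see Bergh \cite{Be}. We settle the question for all finite sets of degrees.

\begin{thm}[Corollary \ref{van} and Theorem \ref{opt}]\label{C}
Let $n\ge1$, and let $S$ be a finite set of positive integers. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Over every local ring $R$, if $N$ is Burch of type $(n,0)$ and $\Tor^R_t(M,N)=0$ for all $t\in S$, then $\pd M<\infty$.
\item The set $S$ contains $n+1$ consecutive integers.
\end{enumerate}
For $n=1$, the equivalence remains true if $N$ ranges only over Burch ideals, or only over quotients by Burch ideals. The counterexamples exist over finite-dimensional algebras over any field.
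\end{thm}

Section 2 fixes notation and contains two lemmas. In Section 3 we prove Theorems \ref{A} and \ref{Bthm}, and in Section 4 we treat faithful modules. Section 5 contains the construction behind Theorem \ref{C}. Section 6 collects examples on the limits of the results.

\section{Preliminaries}

\begin{chunk}
We write $\ell(M)$ for the length of $M$, possibly infinite, and put $s(M)=\dim_k\soc(M)$. Syzygies are taken in minimal free resolutions, with $\syz^0M=M$. The ideal generated by the entries of a matrix $\partial$ is $I_1(\partial)$. Tor and Ext are zero in negative degrees. Shifts are given by $C[j]_i=C_{i-j}$, and we identify $\Ext^j_R(M,N)$ with $\Hom_{\D(R)}(M,N[j])$.

The letter $G$ always denotes the minimal free resolution of $k$, and $G_{\le n}$ its subcomplex in degrees at most $n$. For a $k$-vector space $V$, the complexes $G\otimes_RV$ and $\Hom_R(G,V)$ have zero differential. In particular $\Ext_R^n(k,V)=\Hom_R(G_n,V)$.
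\end{chunk}

\begin{chunk}\label{gaps}
One has $\beta_t(M)=0$ if and only if $\pd M<t$. Bass numbers have no gaps either: if $t\ge\depth M$ and $\Ext^t_R(k,M)=0$, then $\id M<t$; see \cite[II, Theorem 2]{R}.
\end{chunk}

By an \emph{exact functor} we mean an $R$-linear functor from $\D(R)$ to the category of all $R$-modules, covariant or contravariant, that sends exact triangles to long exact sequences.

\begin{lem}\label{dev}
Let $H$ be an exact functor, $N$ an $R$-module, and $P$ a complex of finite free modules in degrees $0,\dots,n$.
\begin{enumerate}[\rm(1)]
\item One has $\ell(H(P\otimes_RN))\le\sum_{j=0}^n\rank(P_j)\,\ell(H(N[j]))$.
\item Suppose that $H(N[j])=0$ for $1\le j\le n$. Then $H$ sends the inclusion $P_0\otimes_RN\to P\otimes_RN$ to a surjection if $H$ is covariant, and to an injection if $H$ is contravariant.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $H$ to the triangles $P_{\le j-1}\otimes_RN\to P_{\le j}\otimes_RN\to N[j]^{\oplus\rank P_j}\to$ for $j=1,\dots,n$.
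\end{proof}

The next lemma rests on the pairing between $\Ext_R(k,-)$ and $\Tor^R(k,k)$. Pairings of this kind go back to Lescot \cite{L}; see also \cite{A,AI,IMT}.

\begin{lem}\label{key}
Let $V$ be a finite-dimensional $k$-vector space, let $\xi\in\Ext^n_R(k,V)$, and let $v$ lie in the image of the corresponding cocycle $G_n\to V$. Put $P=G_{\le n}$, and let $\varepsilon\colon P\to k$ be the augmentation. There is $\tau\in G_n$ such that the composite
\[
k[n]\xrightarrow{\ 1\mapsto\tau\otimes1\ }P\otimes_Rk\xrightarrow{\ P\otimes\xi\ }P\otimes_RV[n]\xrightarrow{\ \varepsilon\otimes V[n]\ }V[n]
\]
in $\D(R)$ is the shift of the homomorphism $k\to V$ with $1\mapsto v$.
\end{lem}

\begin{proof}
The first arrow is a chain map because $P\otimes_Rk$ has zero differential. A morphism $k[n]\to V[n]$ is determined by its effect on $H_n$. So it suffices to show that $v$ is in the image of
\[
H_n(P\otimes\xi)\colon G_n\otimes_Rk\longrightarrow H_0(P\otimes_RV)=V.
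\]
For a $k$-vector space $W$, the inclusion $P\subseteq G$ induces isomorphisms $H_i(P\otimes_RW)\cong\Tor^R_i(k,W)$ for $i\le n$. Hence our map is the map $\Tor^R_n(k,k)\to\Tor^R_0(k,V)$ induced by $\xi$ in the second variable. Compute it by resolving that variable: lift the cocycle to a chain map $G\to G^{\oplus\dim V}[n]$ and reduce modulo $\m$. In degree $n$ we recover the cocycle, whose image contains $v$.
\end{proof}

\section{Burch modules of higher type}

\begin{dfn}
Let $p,q\ge0$. An $R$-module $N$ is \emph{Burch of type $(p,q)$} if there are $\alpha\in\Ext^p_R(k,N)$ and $\pi\in\Ext^q_R(N,k)$ whose Yoneda product $\pi\alpha\in\Ext_R^{p+q}(k,k)$ is nonzero.
\end{dfn}

A module may have several types. We first identify the main examples.

\begin{prop}\label{types}
\begin{enumerate}[\rm(1)]
\item A module $N$ has type $(n,0)$ if and only if there is a homomorphism $f\colon\syz^nk\to N$ whose image is not contained in $\m N$.
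\item A nonzero homomorphic image of a finite direct sum of modules $\syz^jk$ with $j\le n$ has type $(j,0)$ for some $j\le n$.
\item If $N$ is a Burch submodule of $X$, then $N$ has type $(1,0)$ and $X/N$ has type $(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every class in $\Ext^n_R(k,N)$ is represented by some $f\colon\syz^nk\to N$. Its product with $\pi\colon N\to k$ is represented by $\pi f$, and it is zero exactly when $\pi f=0$, since $G$ is minimal.

(2) By Nakayama's lemma, the image of some summand is not contained in $\m N$.

(3) Choose $b\in N:_X\m$ with $\m b\not\subseteq\m N$. Multiplication by $b$ is a map $\m\to N$ as in (1), so its class $\alpha$ satisfies $\pi\alpha\ne0$ for some $\pi\colon N\to k$. Up to sign, $\alpha$ is the composite of the map $\bar b\colon k\to X/N$ and the class $\delta\colon X/N\to N[1]$ of the extension $X$. Thus $(\pi\delta)\bar b\neq0$.
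\end{proof}

By (1) and \cite[Lemma 3.9]{DK}, the modules of type $(1,0)$ are exactly those isomorphic to Burch submodules. When such a module $N$ has positive depth, $k$ is a direct summand of $N/aN$ for some $N$-regular element $a$ \cite[Lemma 3.6]{DK}. The following theorem extends this to all depths and all types.

\begin{thm}\label{split}
Let $N$ be an $R$-module, let $p,q\ge0$, and put $n=p+q$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $N$ is Burch of type $(p',q')$ for some $p'\le p$ and $q'\le q$.
\item There is a complex $P$ of finite free modules in degrees $0,\dots,n$ such that $k[q]$ is a direct summand of $P\otimes_RN$ in $\D(R)$.
\end{enumerate}
If $N$ has type $(p,q)$, one can take $P=G_{\le n}$. If in addition $n=1$, one can take for $P$ the Koszul complex on one element of $\m$.
\end{thm}

\begin{proof}
Suppose that $N$ has type $(p,q)$, and choose $\alpha,\pi$ with $\xi=\pi\alpha\ne0$. The cocycle $G_n\to k$ of $\xi$ is surjective. By Lemma \ref{key}, with $P=G_{\le n}$ and a suitable $\tau\in G_n$, the composite
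\[
k[n]\xrightarrow{\ \tau\ }P\otimes_Rk\xrightarrow{P\otimes\alpha}P\otimes_RN[p]\xrightarrow{P\otimes\pi[p]}P\otimes_Rk[n]\longrightarrow k[n]
\]
is the identity. Shifting by $-p$ shows that $k[q]$ is a summand of $P\otimes_RN$.

If $n=1$, then $\tau\notin\m G_1$, and $R\tau\to G_0$ is a Koszul subcomplex $P'$ of $P$. The first arrow factors through $P'\otimes_Rk$. By naturality, the composite is unchanged when $P$ is replaced by $P'$.

(1)$\Rightarrow$(2): By the first paragraph we may take $P=G_{\le p'+q'}[q-q']$.

(2)$\Rightarrow$(1): After removing a contractible summand, we may assume that $P$ is minimal. Choose $\sigma\colon k[q]\to P\otimes_RN$ and $\rho\colon P\otimes_RN\to k[q]$ with $\rho\sigma=1$. The functor $P^*\otimes_R-\cong\Hom_R(P,-)$ is both left and right adjoint to $P\otimes_R-$. So $\sigma$ and $\rho$ correspond to morphisms
\[
P^*\otimes_Rk[q]\xrightarrow{\ \sigma'\ }N\xrightarrow{\ \rho'\ }P^*\otimes_Rk[q],
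\]
and $\rho\sigma$ is the composite of a unit, of $P\otimes(\rho'\sigma')$, and of a counit. Hence $\rho'\sigma'\ne0$. Now $P^*\otimes_Rk[q]$ is a direct sum of complexes $k[q-j]$ with $0\le j\le n$. Therefore some composite $k[q-j]\to N\to k[q-j']$ is nonzero. As $N$ is a module, $p'=j-q$ and $q'=q-j'$ are nonnegative. Clearly $p'\le p$ and $q'\le q$.
\end{proof}

\begin{thm}\label{length}
Let $N$ be Burch of type $(p,q)$, and put $n=p+q$. For every $R$-module $M$ and every $t\ge0$,
\begin{align*}
\beta_t(M)&\le\sum_{j=0}^n\beta_j(k)\,\ell(\Tor^R_{t+q-j}(M,N)),\\
\beta_t(M)&\le\sum_{j=0}^n\beta_j(k)\,\ell(\Ext_R^{t-q+j}(M,N)),\\
\dim_k\Ext^t_R(k,M)&\le\sum_{j=0}^n\beta_j(k)\,\ell(\Ext_R^{t+q-j}(N,M)).
\end{align*}
\end{thm}

\begin{proof}
Consider the three exact functors
\begin{equation}\label{functors}
H_{t+q}(M\otimes^{\mathbf L}_R-),\qquad\Hom_{\D(R)}(M,-[t-q]),\qquad\Hom_{\D(R)}(-,M[t+q]).
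\end{equation}
Their values on $k[q]$ are $\Tor_t^R(M,k)$, $\Ext_R^t(M,k)$ and $\Ext_R^t(k,M)$. Their values on $N[j]$ are the modules on the right-hand sides. Apply Theorem \ref{split} and Lemma \ref{dev}(1).
\end{proof}

Combining this with \ref{gaps} gives the following. It completes the proof of Theorem \ref{A}, since the ranges of degrees for $(p',q')$ are contained in those for $(p,q)$.

\begin{cor}\label{van}
Let $N$ be Burch of type $(p,q)$, let $M$ be an $R$-module, and let $t\ge0$.
\begin{enumerate}[\rm(1)]
\item If $\Tor_i^R(M,N)=0$ for $t-p\le i\le t+q$, then $\pd M<t$.
\item If $\Ext^i_R(M,N)=0$ for $t-q\le i\le t+p$, then $\pd M<t$.
\item If $t\ge\depth M$ and $\Ext^i_R(N,M)=0$ for $t-p\le i\le t+q$, then $\id M<t$.
\end{enumerate}
In particular, $R$ is Gorenstein if $\Ext^i_R(N,R)=0$ for $t-p\le i\le t+q$ and some $t\ge\depth R$.
\end{cor}

When $p+q=1$ there are bounds that are always finite and involve no invariant of $R$.

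\begin{thm}\label{ineq}
Let $N$ be Burch of type $(p,q)$ with $p+q=1$. For every $R$-module $M$ and every $t\ge0$,
\begin{align*}
\beta_t(M)&\le\mu(\Tor^R_{t+q}(M,N))+s(\Tor^R_{t+q-1}(M,N)),\\
\beta_t(M)&\le\mu(\Ext_R^{t-q}(M,N))+s(\Ext_R^{t-q+1}(M,N)),\\
\dim_k\Ext_R^t(k,M)&\le\mu(\Ext_R^{t+q-1}(N,M))+s(\Ext_R^{t+q}(N,M)).
\end{align*}
\end{thm}

\begin{proof}
Let $A\xrightarrow{u}B\to C$ be an exact sequence of $R$-modules, and let $V$ be a direct summand of $B$ with $\m V=0$. A retraction $B\to V$ maps $\im u$ onto a vector space containing $V\cap\im u$. Hence $\dim_k(V\cap\im u)\le\mu(A)$. The quotient $V/(V\cap\im u)$ embeds in $\soc C$. Thus $\dim_kV\le\mu(A)+s(C)$.

By Theorem \ref{split}, $k[q]$ is a summand of $P\otimes_RN$ for a Koszul complex $P$ on one element. Apply each functor $H$ in \eqref{functors} to the triangle $N\to P\otimes_RN\to N[1]\to$, and use the preceding paragraph with $V=H(k[q])$.
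\end{proof}

Theorem \ref{Bthm} now follows from Proposition \ref{types}(3).

\begin{rem}
For a Burch module $N$, it is asked in \cite{DGS} whether the complexity of $M$ is at most the polynomial growth rate of $\mu(\Tor^R_i(M,N))$, and similarly for Ext in both variables. Suppose that one power $\m^h$ annihilates these Tor or Ext modules for all $i\gg0$. Their lengths are then at most $\ell(R/\m^h)$ times their numbers of generators. So Theorem \ref{length} gives an affirmative answer under this hypothesis, for modules of every type and without conditions on $R$, on $\depth N$ or on an embedding of $N$. We do not settle the question without the annihilation hypothesis.
\end{rem}

\section{Faithful homomorphic images of syzygies}

A nonzero Cohen--Macaulay module is \emph{Ulrich} if its multiplicity equals its minimal number of generators. The argument of this section applies to Ulrich modules as well. It thereby recovers \cite[Theorem 5.10]{DK}, without assuming that $R$ is Cohen--Macaulay and without the conditions on $\depth M$ made there.

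\begin{thm}\label{faith}
Let $n\ge1$, and let $N$ be an $R$-module satisfying one of the following.
\begin{enumerate}[\rm(a)]
\item $N$ is a homomorphic image of a finite direct sum of modules $\syz^jk$ with $j\le n$.
\item $N$ is Ulrich of dimension $n$.
\end{enumerate}
Let $M$ be an $R$-module with minimal free resolution $(F,\partial)$, and let $t\ge0$.
\begin{enumerate}[\rm(1)]
\item Suppose that $\Tor_i^R(M,N)=0$ for $t-n<i\le t$, or that $\Ext^i_R(M,N)=0$ for $t<i\le t+n$. Then $I_1(\partial_{t+1})\subseteq\ann N$. In particular, $\pd M\le t$ if $N$ is faithful.
\item Suppose that $N$ is faithful, $t\ge\dim M$, and $\Ext_R^i(N,M)=0$ for $t-n<i\le t$. Then $\id M\le t$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\pi\colon N\to\overline N=N/\m N$ be the projection. We first construct a complex $P$ of finite free modules in degrees $0,\dots,n$ and a split epimorphism $\rho\colon P\otimes_RN\to\overline N$ in $\D(R)$ whose restriction to $P_0\otimes_RN=N^{\oplus\rank P_0}$ is $(\pi,\dots,\pi)$.

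In case (a), choose a basis $v_1,\dots,v_g$ of $\overline N$ and maps $f_i\colon\syz^{j_i}k\to N$ with $j_i\le n$ and $v_i\in\im(\pi f_i)$. Apply Lemma \ref{key} to the class of $\pi f_i$. It shows that the map $k\to\overline N$, $1\mapsto v_i$, factors through $\varepsilon\otimes\pi\colon G_{\le j_i}\otimes_RN\to\overline N$. So we may take $P=\bigoplus_iG_{\le j_i}$, with $\rho$ the sum of these maps.

In case (b), the hypotheses and conclusions are unaffected by passing to $R[z]_{\m R[z]}$, so we may assume that $k$ is infinite. Then $\m N=(x_1,\dots,x_n)N$ for an $N$-regular sequence $x_1,\dots,x_n$; see \cite[Proposition 2.2]{GTT}. Take for $P$ the Koszul complex on this sequence, and for $\rho$ the natural quasi-isomorphism.

Lemma \ref{dev}(2) now gives the following. If $H$ is an exact functor with $H(N[j])=0$ for $1\le j\le n$, then $H(\pi)$ is surjective when $H$ is covariant, and injective when $H$ is contravariant.

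(1) Under the hypothesis on Tor, the map $\Tor^R_{t+1}(M,N)\to F_{t+1}\otimes_R\overline N$ is therefore surjective. By Nakayama's lemma, every element of $F_{t+1}\otimes_RN$ is a cycle. Under the hypothesis on Ext, the map $\Ext^t_R(M,N)\to\Hom_R(F_t,\overline N)$ is surjective, so every element of $\Hom_R(F_t,N)$ is a cocycle. In both cases the entries of $\partial_{t+1}$ annihilate $N$.

(2) We may assume $M\neq0$. Let $(I,d)$ be its minimal injective resolution, and let $\Gamma$ be the $\m$-torsion subcomplex of $I$. The map $\Ext_R^{t+1}(\overline N,M)\to\Ext^{t+1}_R(N,M)$ is injective. Its source is $\Hom_R(\overline N,I^{t+1})$, which is the socle of $\Hom_R(N,I^{t+1})$. So this socle contains no nonzero coboundary. The coboundaries coming from $\Hom_R(N,\Gamma^t)$ thus form an $\m$-torsion module with zero socle, and they must vanish.

Since $N$ is faithful, $R$ embeds in $N^{\oplus\mu(N)}$. As $\Gamma^t$ is injective, it is therefore the sum of the images of the maps $N\to\Gamma^t$. Hence $d(\Gamma^t)=0$. The socle of $\Gamma^{t+1}$ consists of cocycles, so it embeds in $H^{t+1}(\Gamma)=H^{t+1}_\m(M)$, which is zero because $t\ge\dim M$. This means $\Ext^{t+1}_R(k,M)=0$, and \ref{gaps} applies.
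\end{proof}

\section{Nonconsecutive vanishing}

In this section $k$ is an arbitrary field. Our aim is the following proposition, which separates the modules $\Tor_t^R(M,k)$ from one another in a prescribed range of degrees.

\begin{prop}\label{sep}
For every $r\ge1$ there are a finite-dimensional local $k$-algebra $R$ with residue field $k$ and a nonfree $R$-module $M$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For each $1\le q\le r$ there is a homomorphism $W_q\to k$ such that the induced map $\Tor^R_q(M,W_q)\to\Tor_q^R(M,k)$ is bijective, and $\Tor_t^R(M,W_q)=0$ for $1\le t\le r$ with $t\ne q$.
\item There is a module $D$ of length two with $\Tor^R_t(M,D)=0$ for $1\le t\le r$.
\end{enumerate}
\end{prop}

We start with a linear complex whose truncations have homology of prescribed dimensions. We then add generic matrices to its differentials, and use their entries to cancel that homology. The idea of letting the entries of a generic complex act by prescribed linear maps into a socle comes from Heitmann's counterexample to rigidity \cite{H}. For earlier examples of gaps in the vanishing of Tor over Artinian rings, see Jorgensen and \c{S}ega \cite{JS}.

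Fix $r\ge1$, and put $j_q=q(r+3)$ for $1\le q\le r+1$. For a standard graded $k$-algebra $A$, write $A^{(j)}=A/A_{>j}$. In a complex given by matrices of linear forms, the \emph{degree} of a column vector means the degree of its entries.

\begin{lem}\label{linear}
There are a standard graded $k$-algebra $A$, integers $\beta\ge2$ and $c_1,\dots,c_{r+1}$, and a complex of finite free $A$-modules
\[
L=(\cdots\to L_1\xrightarrow{d_1}L_0\xrightarrow{d_0}L_{-1})
\]
given by matrices of linear forms, such that the following hold.
\begin{enumerate}[\rm(1)]
\item $L$ is exact at $L_t$ for all $t\ge0$, and $\rank L_t=\beta$ for $-1\le t\le r+2$.
\item For $0\le t\le r$ and $1\le q\le r+1$, the module $H_t(L\otimes_AA^{(j_q)})$ is concentrated in degree $j_q$. Its dimension is $\beta c_q-1$ if $q\le r$ and $t=q-1$, and is $\beta c_q$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a=j_{r+1}+r+2$ and $A=k[x_1,\dots,x_a,y]/(y^2)$, and let $h_i=\dim_kA_i$. For any linear complex $L$ that is exact at $L_t$ for all $t\ge0$, the module $H_t(L\otimes_AA^{(j)})$ with $t\geq 0$ is concentrated in degree $j$. The exact sequence
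\[
0\to A_0^{\rank L_{t+j}}\to\cdots\to A_{j-1}^{\rank L_{t+1}}\to A_j^{\rank L_t}\to H_t(L\otimes_AA^{(j)})\to0
\]
shows that its dimension is
\begin{equation}\label{euler}
\sum_{i=0}^j(-1)^ih_{j-i}\rank L_{t+i}.
\end{equation}

The numbers $t+j_q$, for $0\le t\le r$ and $1\le q\le r+1$, are distinct and lie in $[r+3,a-2]$. Define integers $e_i$ for $i\ge-1$, zero when $i$ is not one of these numbers, by the equations
\[
\sum_{i=0}^{j_q}(-1)^ih_{j_q-i}\,e_{t+i}=
\begin{cases}-1&\text{if $q\le r$ and $t=q-1$,}\\0&\text{otherwise.}\end{cases}
\]
This is possible recursively, since the last term $e_{t+j_q}$ has coefficient $\pm1$. In view of \eqref{euler}, it suffices to find $L$ with $\rank L_t=\beta+e_t$ for all $t\ge-1$ and some $\beta\ge2$.

The $A$-module $k$ has a linear resolution whose $u$th term has rank $\sum_{i\le u}\binom ai$. For $1\le p\le a$, truncating the Koszul complex on $x_1,\dots,x_a$ gives a linear resolution whose $u$th term has rank $\binom a{u+p}$. These $a+1$ rank sequences add up to the constant sequence $2^a$.

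By triangularity, the last $a$ sequences form a $\mathbb Z$-basis of the integer sequences supported in $0\le u\le a-1$. So there are integers $\lambda_p$ with $e_{u-1}=\sum_p\lambda_p\binom a{u+p}$ for all $u\ge0$. Choose $g\ge1$ with $g\ge|\lambda_p|$ for all $p$. Take the direct sum of $g$ copies of the resolution of $k$ and $g+\lambda_p$ copies of the $p$th truncation, and index it from $-1$. This is the required complex, with $\beta=2^ag$.
\end{proof}

Fix these data from now on.

\begin{lem}\label{generic}
Let $Z_0,\dots,Z_{r+2}$ be $\beta\times\beta$ matrices of independent variables of degree one. Let $C$ be the quotient of $A[Z_0,\dots,Z_{r+2}]$ by the entries of all the products $Z_tZ_{t+1}$. If $0\le t\le r+1$ and $v\in C_1^\beta$ satisfies $Z_tv=0$, then $v\in Z_{t+1}(k^\beta)$.
\end{lem}

\begin{proof}
The ring $C$ is multigraded by the degree in $A$ and the degrees in the separate matrices. So we may assume that the entries of $v$ lie in $A_1$, or are linear in a single $Z_u$. Unless $u=t\pm1$, there are no relations in the multidegree of $Z_tv$, and then $v=0$ because $Z_t$ is a generic square matrix.

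In the remaining cases write $Z_t=(z_{ij})$ and $Z_u=(w_{ij})$. If $u=t+1$, the first row of $Z_tv=0$ gives an identity of polynomials
\[
\sum_jz_{1j}v_j=\sum_{i,l}\gamma_{il}\sum_jz_{ij}w_{jl}\qquad(\gamma_{il}\in k).
\]
Comparing coefficients of $z_{1j}$ yields $v_j=\sum_lw_{jl}\gamma_{1l}$, as required. If $u=t-1$, the identity has the form
\[
\sum_jz_{1j}v_j=\sum_{l,j}\gamma_{lj}\sum_iw_{li}z_{ij}.
\]
Comparing coefficients of $z_{2j}$ shows that all $\gamma_{lj}$ vanish, so $v=0$.
\end{proof}

\begin{chunk}\label{ringB}
Let $\epsilon_0,\dots,\epsilon_{r+2}$ be $\beta\times\beta$ matrices of new variables of degree one, and let $\n$ be the graded maximal ideal of $A[\epsilon]$. Put $b=j_{r+1}$, $\partial_t=d_t+\epsilon_t$, and
\[
B=A[\epsilon]\Big/\Big(A_{>b}A[\epsilon]+(\epsilon)\n^2+\sum_{t=0}^{r+1}I_1(\partial_t\partial_{t+1})\Big).
\]
Since $d_td_{t+1}=0$, the entries of $\partial_t\partial_{t+1}$ lie in $(\epsilon)$. Hence
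\[
B=A^{(b)}\oplus E_1\oplus E_2,
\]
where $E_1\oplus E_2$ is the graded ideal generated by the new variables, and these variables form a basis of $E_1$. The subspace $\Sigma=E_2\oplus A_b$ lies in the socle of the local ring $B$. The matrices $\partial_t$ define a complex $F$ with $F_t=B^\beta$ for $-1\le t\le r+2$.
\end{chunk}

\begin{lem}\label{homB}
There is an integer $u\ge0$ such that, for all $0\le t\le r$, the space $H_t(F)$ has dimension $\beta u$ and is spanned by classes of elements of $\Sigma^\beta$.
\end{lem}

\begin{proof}
The substitution $Z_t\mapsto\partial_t$ identifies $C$ and $B$ in degrees at most two. Each $\partial_t$ is injective on $k^\beta$. Together with Lemma \ref{generic}, this shows that $H_t(F)$ vanishes in degrees $0$ and $1$ for $0\le t\le r+1$.

Let $0\le t\le r$. In degrees at least $3$, the cycles and boundaries of $F$ agree with those of $L\otimes_AA^{(b)}$. These degrees contribute a space of dimension $\beta c_{r+1}$, represented by elements of $A_b^\beta$.

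In degree $2$ the cycles form the space $d_{t+1}(A_1^\beta)\oplus E_2^\beta$. By the exactness of $L$, its dimension is $\beta(h_1-1)+\beta\dim E_2$. The boundaries form the space $\partial_{t+1}(B_1^\beta)$. By the first paragraph, its dimension is $\beta(h_1+\dim E_1-1)$. Moreover, for $v\in A_1^\beta$ the cycle $d_{t+1}v$ is homologous to $-\epsilon_{t+1}v\in E_2^\beta$. So the assertion holds with $u=c_{r+1}+\dim E_2-\dim E_1$.
\end{proof}

\begin{lem}\label{glue}
Let $Y$ be a $B$-module and $\Sigma_Y$ a subspace of its socle such that $\Sigma_Y^\beta$ maps onto $H_t(F\otimes_BY)$ for $0\le t\le r$. Let $U$ be a finite-dimensional vector space, and let
\[
\delta_t\colon U^\beta\to H_{t-1}(F\otimes_BY)\qquad(1\le t\le r+1)
\]
be arbitrary linear maps. Then there is a bilinear map $\lambda\colon E_1\times U\to\Sigma_Y$ with the following property. The rule
\[
c\cdot(y,w)=(cy+\lambda(c',w),\,c_0w),
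\]
where $c_0\in k$ and $c'\in E_1$ are the components of $c\in B$, makes $W=Y\oplus U$ a $B$-module, and there are exact sequences
\[
0\to\Cok\delta_{t+1}\to H_t(F\otimes_BW)\to\Ker\delta_t\to0\qquad(1\le t\le r).
\]
\end{lem}

\begin{proof}
Lift $\delta_t$ to a map $U^\beta\to\Sigma_Y^\beta$, that is, to a $\beta\times\beta$ matrix of linear maps $U\to\Sigma_Y$. Define $\lambda$ on the $(i,j)$ entry of $\epsilon_t$ to be the $(i,j)$ entry of this matrix. Define it to be zero on the entries of $\epsilon_0$ and $\epsilon_{r+2}$.

The rule is a module structure because the square of the maximal ideal of $B$ has zero component in $E_1$, and because $\Sigma_Y\subseteq\soc Y$. We obtain an exact sequence $0\to Y\to W\to U\to0$, and $F\otimes_BU$ has zero differential. By construction, the connecting maps in homology are the $\delta_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
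\emph{The ring and the module $M$.} Apply Lemma \ref{glue} with $Y=B$, $\Sigma_Y=\Sigma$ and $U=k^u$. By Lemma \ref{homB}, we may choose every $\delta_t$ bijective. Let $R=B\oplus U$ be the resulting module, and extend the action of $B$ to a commutative multiplication by setting $U^2=0$.

This multiplication is associative. Indeed, take three elements, each in $U$ or in the maximal ideal of $B$, and at least one in $U$. Their product is zero in either bracketing: the space $\Sigma$ is annihilated by the maximal ideal of $B$ and by $U$, and so is $U$ by the square of that ideal. Thus $R$ is a finite-dimensional local $k$-algebra containing $B$, and $H_t(F\otimes_BR)=0$ for $1\le t\le r$.

Put $M=\Cok(\partial_1\colon R^\beta\to R^\beta)$. Then $\partial_1,\dots,\partial_{r+1}$ form the beginning of a minimal free resolution of $M$. So $M$ is not free, and for every $R$-module $W$,
\[
\Tor_t^R(M,W)=H_t(F\otimes_BW)\qquad(1\le t\le r).
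\]
The subspace $\Sigma\oplus U$ is an ideal of $R$ with quotient $B/\Sigma$. Hence every $B$-module annihilated by $\Sigma$ is an $R$-module, compatibly with the inclusion $B\subseteq R$.

\emph{The modules $W_q$.} Let $1\le q\le r$. Regard $Y=(A^{(j_q)})^{\oplus\beta}$ as a $B$-module on which $E_1\oplus E_2$ acts as zero, and let $\Sigma_Y$ be its component of degree $j_q$. By Lemma \ref{linear}, $c_q\ge1$, and for $0\le t\le r$ the space $H_t(F\otimes_BY)$ has dimension $\beta^2c_q$, except that the dimension is $\beta^2c_q-\beta$ for $t=q-1$.

Take $U_q=k^{\beta c_q}$ and a nonzero $w\in U_q$. Choose $\delta_t$ bijective for $t\ne q$, and choose $\delta_q$ surjective with kernel $(kw)^\beta$. Let $W_q=Y\oplus U_q$ be given by Lemma \ref{glue}. It is annihilated by $\Sigma$ because $j_q<b$, so it is an R-module.

For $1\le t\le r$ with $t\ne q$ we have $\Tor_t^R(M,W_q)=0$. The projection $W_q\to U_q$ maps $\Tor_q^R(M,W_q)$ isomorphically onto $(kw)^\beta$. Composing this projection with a linear form $U_q\to k$ that sends $w$ to $1$ proves (1).

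\emph{The module $D$.} Apply Lemma \ref{glue} with $Y=\Sigma_Y=k$, with $U=k$, and with every $\delta_t$ the identity of $k^\beta$.
\end{proof}

To pass from this proposition to Burch modules we use one more lemma. For $n=1$ it is an Artinian variant of the construction in \cite[Lemma 4.8]{GS}.

\begin{lem}\label{fold}
Let $(R,\m,k)$ be a local ring, and let $0\to X_n\to\cdots\to X_0\to k\to0$ be an exact sequence of $R$-modules. Make $N=\bigoplus_{i=0}^nX_i$ a module over $R'=R[x]/(x^2)$ by letting $x$ act as the differential, with $xX_0=0$. Then $N$ is Burch of type $(n,0)$ over $R'$.
\end{lem}

\begin{proof}
The composite $\pi\colon N\to X_0\to k$ is $R'$-linear. Let $T=(\cdots\xrightarrow{x}R'\xrightarrow{x}R')$ be the resolution of $R$ over $R'$. Then $G\otimes_RT$ resolves $k$ over $R'$. By adjunction,
\[
\Ext^n_{R'}(k,Y)\cong\Hom_{\D(R)}(k,C(Y)[n])
\]
naturally in the $R'$-module $Y$, where $C(Y)=(Y\xrightarrow{x}Y\xrightarrow{x}\cdots)$ starts in cohomological degree zero.

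The complex $X_\bullet$, with $X_i$ placed in cohomological degree $n-i$, is a subcomplex of $C(N)$. The composite
\[
X_\bullet\to C(N)\xrightarrow{C(\pi)}C(k)=\bigoplus_{i\ge0}k[-i]\to k[-n]
\]
is the augmentation, which is a quasi-isomorphism. Its inverse in $\D(R)$, followed by the inclusion, defines $\alpha\in\Ext_{R'}^n(k,N)$ with $\pi\alpha\ne0$.
\end{proof}

We can now prove the implication (1)$\Rightarrow$(2) of Theorem \ref{C}. A nonfree module over an Artinian local ring has infinite projective dimension, so the following statement suffices.

\begin{thm}\label{opt}
Let $n\ge1$, and let $S$ be a finite set of positive integers that does not contain $n+1$ consecutive integers.
\begin{enumerate}[\rm(1)]
\item There are a finite-dimensional local $k$-algebra $R$, a nonfree module $M$, and a Burch module $N$ of type $(n,0)$ such that $\Tor_t^R(M,N)=0$ for all $t\in S$.
\item If $n=1$, then $N$ can be chosen to be $R/I$ for a Burch ideal $I$, with ``type $(1,0)$'' replaced by ``type $(0,1)$''. Alternatively, $N$ can be chosen to be a Burch ideal.
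\end{enumerate}
\end{thm}

\begin{proof}
We may assume $S\neq\emptyset$. Take $R$ and $M$ as in Proposition \ref{sep} with $r=\max S+n$, and abbreviate $\Tor^R_t(M,-)$ to $T_t$.

(1) Say that a module $K$ is \emph{separated up to $m$} if for each $1\le q\le m$ there is a map $W_q\to K$ that induces an isomorphism on $T_q$, with $T_t(W_q)=0$ for $1\le t\le m$, $t\ne q$. Thus $k$ is separated up to $r$.

Let $K$ be separated up to $m>\max S$. Let $X$ be the direct sum of a free cover of $K$ and the modules $W_q$ with $q\notin S$. We get an exact sequence
\[
0\to K'\to X\to K\to0.
\]
Here $T_t(X)=0$ for $t\in S$, and $T_t(X)\to T_t(K)$ is bijective for the other $t\in[1,m]$. So for $1\le t\le m-1$ we have $T_t(K')=0$ if $t+1\notin S$, while the connecting map $T_{t+1}(K)\to T_t(K')$ is bijective if $t+1\in S$.

In the latter case, lift $W_{t+1}\to K$ to a map $\syz^1W_{t+1}\to K'$. By naturality of connecting maps, it is bijective on $T_t$. Also $T_i(\syz^1W_{t+1})=0$ for $1\le i\le m-1$, $i\ne t$. In the former case use the zero module. Hence $K'$ is separated up to $m-1$.

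Perform this step $n$ times, starting from $k$, and let $X_n$ be the last kernel. We obtain an exact sequence
\[
0\to X_n\to X_{n-1}\to\cdots\to X_0\to k\to0
\]
with $T_t(X_i)=0$ for $t\in S$ and $i<n$. For $1\le t\le\max S$, the module $T_t(X_n)$ can be nonzero only if $t+1,\dots,t+n$ all belong to $S$. By the hypothesis on $S$, it is zero for $t\in S$.

Now let $R'$ and $N$ be as in Lemma \ref{fold}. The $R'$-module $M\otimes_RR'$ is not free. Since $R'$ is free over $R$,
\[
\Tor_t^{R'}(M\otimes_RR',N)\cong\bigoplus_iT_t(X_i)=0\qquad(t\in S).
\]

(2) Put $Y'=\bigoplus_{t\in S}W_{t+1}$, with the maps $W_q\to k$ of Proposition \ref{sep}. As $S$ contains no two consecutive integers, for $t\in S$ we have $T_t(Y')=0$, and $T_{t+1}(Y')\to T_{t+1}(k)$ is bijective. Pull back $0\to k\to D\to k\to0$ along $Y'\to k$ to get
\[
0\to k\to Y\to Y'\to0.
\]
For $t\in S$, the connecting map $T_{t+1}(k)\to T_t(k)$ of $D$ is surjective because $T_t(D)=0$. Hence so is the connecting map $T_{t+1}(Y')\to T_t(k)$, and therefore $T_t(Y)=0$.

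Choose $g$ generators of $Y$. They define a surjection of $R$-algebras
\[
Q=R[z_1,\dots,z_g]/(z_1,\dots,z_g)^2\longrightarrow R\ltimes Y.
\]
Let $J$ be its kernel, and let $w\in Q$ map to a generator of the submodule $k\subseteq Y$. Then $w\notin J$ and $\m_Qw\subseteq J$. Put $R'=Q[x]/(x^2)$ and
\[
I=JR'+xwR'=J\oplus(J+Qw)x.
\]
We have $w\in I:_{R'}\m_{R'}$. The coefficient of $x$ in any element of $\m_{R'}I$ lies in $J+\m_Q(J+Qw)=J$, so $xw\notin\m_{R'}I$. Thus $I$ is a Burch ideal of $R'$.

The ring $R'$ is finite and free over $R$, and $R'/I\cong R^{\oplus2}\oplus Y\oplus Y'$ as an $R$-module. Therefore $\Tor_t^{R'}(M\otimes_RR',R'/I)=0$ for all $t\in S$. Applying this result to the set $S+1$ gives the last assertion, by dimension shifting.
\end{proof}

\section{Examples}

The inequalities of Theorem \ref{Bthm} cannot be improved by a constant factor, even over a singular ring.

\begin{ex}
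Let $R=k[\![x,y]\!]/(xy)$, $M=R/(x)$ and $N=R/(y)$. Then $N$ is a direct summand of $\m$, so it has type $(1,0)$. One has $\beta_t(M)=1$ for all $t\ge0$. The module $\Tor^R_t(M,N)$ is $k$ for even $t\geq 0$ and zero for odd $t$. So the first inequality is an equality for every $t\ge0$.

For the second, take the Burch ideal $I=(y,x^2)\subseteq\m$ of the discrete valuation ring $k[\![x,y]\!]/(y)$, and test it against the residue field of that ring. The two sides are equal to $1$ for $t=1$.
\end{ex}

The range of degrees in Theorem \ref{faith}(1) cannot be shortened while keeping the conclusion.

\begin{ex}
Let $R$ be regular of dimension $n\ge2$. Then $N=\syz^nk\cong R$ is faithful. For $M=k$ and $t=n-1$, we have $\Tor_i^R(M,N)=0$ in the $n-1$ degrees $1\le i\le t$, but $\pd M=t+1$.
\end{ex}

Finally, Theorem \ref{opt} does not extend to all infinite sets of degrees.

\begin{ex}
Consider triples $(R,I,M)$, where $R$ is a finite-dimensional local algebra over a field that is also its residue field, $I$ is a Burch ideal, and $M$ is nonfree. Each triple is defined over a finitely generated field, and field extensions do not affect the vanishing of Tor. Hence only countably many sets occur as
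\[
\{t\ge1\mid\Tor^R_t(M,R/I)=0\}.
\]
By Theorem \ref{old}, none of them contains two consecutive integers. On the other hand, uncountably many sets of positive integers are maximal among those without two consecutive elements, since each gap may be chosen to be $2$ or $3$. So some such infinite set $S$ is contained in none of the vanishing sets, although by Theorem \ref{opt} each of its finite subsets is contained in one.
\end{ex}

\end{document}
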